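# Beyond the binomial lower bound for positive solutions of fewnomial systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Xi_{d,k}$ be the maximal number of nondegenerate positive solutions of $d$ real polynomial equations in $d$ variables with at most $d+k+1$ monomials in total. The best known general lower bound is $\binom{d+k}{k}$. We show that it can be exceeded by a factor exponential in $k$: there is an absolute constant $C$ such that $\Xi_{d,k}\ge e^{k/500}\binom{d+k}{k}$ for all $k\ge2$ and $d\ge Ck$. We also improve the leading asymptotic coefficient for every fixed number $d\ge 2$ of variables.

## 1. Introduction

### Previous results

Bihan, Santos and Spaenlehauer [3, Proposition 2.1, Remark 2.2, Theorem C] showed that $\Xi_{d,k}$ is nondecreasing in each index, that
$$\Xi_{d+d',k+k'}\ge \Xi_{d,k}\,\Xi_{d',k'},\tag{1}$$
and that the limit $\xi_{\alpha,1-\alpha}=\lim_n(\Xi_{\alpha n,(1-\alpha)n})^{1/n}\in[1,\infty]$ exists for rational $\alpha\in(0,1)$. Their main theorems bound $\Xi_{d,k}$ and $\xi_{\alpha,1-\alpha}$ from below in terms of Delannoy numbers.

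These bounds were recently superseded by Bihan [2] and, independently, by M. Wang and J. Wang [6], who proved
$$\Xi_{d,k}\ge\binom{d+k}{k},\qquad\text{and hence}\qquad \xi_{\alpha,1-\alpha}\ge \alpha^{-\alpha}(1-\alpha)^{-(1-\alpha)}.\tag{2}$$
The binomial bound is exact for $d=1$ (Descartes) and for $k=1$ [1]. To our knowledge it is the best known lower bound for every pair $(d,k)$ except $(2,2)$, where $\Xi_{2,2}=8$ [6]. In the other direction, $\Xi_{d,k}\le\frac32\,2^{\binom k2}d^k$ for $d\ge2$ [6], which refines a bound of Bihan and Sottile [4].

### New results

**Theorem 1.** *There is an absolute constant $C$ such that, for all $k\ge2$ and $d\ge Ck$,*
$$\Xi_{d,k}\ \ge\ e^{k/500}\binom{d+k}{k}.$$
*Consequently, for every rational $\alpha$ with $C/(C+1)\le\alpha<1$,*
$$\xi_{\alpha,1-\alpha}\ \ge\ e^{(1-\alpha)/500}\,\alpha^{-\alpha}(1-\alpha)^{-(1-\alpha)}.$$

**Theorem 2.** *For every fixed $p\ge2$, both*
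$$\liminf_{n\to\infty}\frac{\Xi_{n,p}}{\binom{n+p}{p}}\qquad\text{and}\qquad\liminf_{n\to\infty}\frac{\Xi_{p,n}}{\binom{n+p}{p}}$$
*are at least $\frac54\bigl(1+\frac1{5(p-1)}\bigr)^{1-p}>\frac54e^{-1/5}>1.023$. In particular, $\Xi_{n,2}$ and $\Xi_{2,n}$ are at least $(\frac{25}{48}-o(1))n^2$.*

Thus (2) does not give the true exponential growth rate of $\Xi$. It is also not asymptotically sharp when either index is fixed and at least $2$. The constants are not optimized, and our $C$ is large. We do not improve (2) when $d$ is close to $k$, and we do not decide whether $\xi$ is finite.

Theorem 1 and the first half of Theorem 2 follow from a finite inequality. Given $\mathcal B\subset[s]=\{1,\dots,s\}$, cut $[s]$ into intervals, called *periods*, by starting a new one at each $b\in\mathcal B$ with $b-1\notin\mathcal B$. A period consists of a run of elements of $\mathcal B$ followed by a run of non-elements; either run may be empty. For $b<b'$ put
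$$w_{\mathcal B}(b,b')=\begin{cases}1&\text{if }b\notin\mathcal B,\\ 5/4&\text{if }b\in\mathcal B,\ b'\notin\mathcal B,\text{ and }b,b'\text{ lie in the same period},\\ 0&\text{otherwise.}\end{cases}$$

**Theorem 3.** *Let $s\ge k\ge2$, let $m\ge2$ be even, and let $\mathcal B_1,\dots,\mathcal B_{\lfloor k/2\rfloor}\subset[s]$. If $d+k\ge s(m+2k+2)$, then*
$$\Xi_{d,k}\ \ge\ m^k\sum_{1\le b_1<\dots<b_k\le s}\ \prod_{j=1}^{\lfloor k/2\rfloor}w_{\mathcal B_j}(b_{2j-1},b_{2j}).$$

### Method

We work with Gale dual systems [4] and divide the monomials into $s$ blocks of size about $m$. Each choice of $k$ blocks gives a limit system, which nearly splits into intersection problems for pairs of plane curves. Two polynomial curves of degree $m$ can give $m^2$ intersections, and this recovers (2) asymptotically. Adding a single logarithm to one of the curves raises the number to $\frac54m^2$. The main work is to obtain this gain for a positive proportion of the pairs simultaneously, although all pairs share the same monomials.

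The separation of scales is in the spirit of Viro's method as used in [2, 3], and the exponents in Section 7 have the same shape as those in [2]. The first step of Lemma 6 is the classical dimension count of Hermite–Padé approximation.

## 2. Two standard tools

Real exponents may be allowed in the definition of $\Xi_{d,k}$. Indeed, finitely many nondegenerate positive solutions persist when the exponents are replaced by nearby rationals. A substitution $x_i\mapsto x_i^D$ and multiplication by a monomial then give polynomials.

**Lemma 4** (Gale duality, cf. [4]). *Let $\ell_1,\dots,\ell_N$ be affine functions on $\mathbb R^k$, with $N>k$, and let $v_1,\dots,v_N,c\in\mathbb R^k$. The system $\sum_i v_i\log\ell_i(y)=c$ has at most $\Xi_{N-k,k}$ nondegenerate solutions in the region where all $\ell_i>0$.*

*Proof.* Suppose there is such a solution. Then $\ell=(\ell_1,\dots,\ell_N)$ is injective and the $v_i$ span $\mathbb R^k$. Nondegenerate solutions correspond to transversal intersections of the affine space $\ell(\mathbb R^k)$ with the manifold $\{z\in\mathbb R_{>0}^N:\sum v_i\log z_i=c\}$.

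The affine space is defined by $N-k$ affine equations. The manifold has a diffeomorphic parametrization $z_i=a_ix^{w_i}$ by $x\in\mathbb R_{>0}^{N-k}$, with real exponent vectors $w_i$. Substitution gives $N-k$ equations in the monomials $1,x^{w_1},\dots,x^{w_N}$. Their nondegenerate positive solutions are the same transversal intersections. ∎

Let $F$ be a continuous map from a subset of $\mathbb R^n$ to $\mathbb R^n$. A compact box $I_1\times\dots\times I_n$ in its domain is a *sign box* for $F$ if there is a continuous $\mathrm{GL}_n(\mathbb R)$-valued function $A$ on the box with the following property. For each $r$, the $r$-th coordinate of $A(\theta)F(\theta)$ is strictly positive on one of the two facets where $\theta_r$ is constant, and strictly negative on the other.

Whenever we count boxes or intervals, they are understood to have pairwise disjoint interiors.

**Lemma 5.** *If a smooth map $F$ has $Z$ sign boxes, then $F=c$ has at least $Z$ nondegenerate solutions for almost every sufficiently small $c$.*

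*Proof.* For small $c$, the map $A(F-c)$ satisfies the same strict sign conditions as $AF$. The Poincaré–Miranda theorem [5] says that a continuous map satisfying these conditions has a zero in the box. By strictness, the zero is interior. By Sard's theorem, almost every $c$ is a regular value of $F$. ∎

## 3. Plane curves

The following lemma is the source of the gain. For $\varepsilon=0$ the function in it would have at most $4q$ sign changes.

**Lemma 6.** *Let $q\ge1$, and let $\psi(z)$ be $\log z$ or $\sqrt z$. There are $\varepsilon>0$ and real polynomials $U,V$, with $\deg U\le 2q$ and $\deg V=2q$, such that*
$$E=(U+\varepsilon\psi)^2-V$$
*takes strictly alternating signs at $5q+2$ points of $(0,\infty)$.*

*Proof.* The $3q+2$ functions $z^i\psi$ $(0\le i\le q)$ and $z^i$ $(0\le i\le2q)$ are linearly independent. Hence there are $3q+2$ points at which the values of a linear combination can be prescribed arbitrarily. Choose $P,Q$ of degrees at most $q,2q$ such that $P\psi+Q$ alternates strictly at these points and is positive at the last one. After a small perturbation, $\deg P=q$.

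Put $V=P^2-2\varepsilon Q$. Then
$$(P+\varepsilon\psi)^2-V=2\varepsilon(P\psi+Q)+\varepsilon^2\psi^2 .$$
Fix $\varepsilon>0$ so small that this function has the same signs at the chosen points, and that $V$ has degree $2q$ and positive leading coefficient.

Start with $U=P$. Suppose that $U$ has degree $p$, with $q\le p<2q$, and that $E$ alternates at a list of points and is positive at the last. Let $\sigma$ be the sign of the leading coefficient of $U$. Choose $z^*$ beyond the listed points such that $V>0$ on $[z^*,\infty)$ and $\sigma(U+\varepsilon\psi)(z^*)>0$. Replace $U$ by $U-\sigma\delta z^{p+1}$, with $\delta>0$ small enough to preserve all these signs.

Now $U+\varepsilon\psi$ has a zero beyond $z^*$, and there $E=-V<0$. Moreover $E\to+\infty$ as $z\to\infty$, since $p+1>q$. So the list grows by two points and still ends with a positive value. After $q$ such steps it has $5q+2$ points. ∎

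A *curve* is a continuous map $[0,1]\to\mathbb R^2$. We write $(G,H)$ for the coordinates of $\mathbb R^2$ and put
$$\Phi_\kappa(G,H)=H+\kappa G^2 .$$
Let $\mathcal N$ be a compact axis-parallel rectangle centered at the origin; it will contain error terms. A function $\Phi$ on $\mathbb R^2$ *alternates $p$ times on* $\gamma+\mathcal N$ if there are *test points* $0<\theta_0<\dots<\theta_p<1$ and a sign $\sigma$ such that
$$\sigma(-1)^i\,\Phi(\gamma(\theta_i)+\nu)>1\qquad\text{for all }i\text{ and all }\nu\in\mathcal N .$$

Fix $q\ge1$. For $\kappa,M\ge1$ we define two properties of a curve $\gamma$ and two of a curve $\tilde\gamma=(\tilde G,\tilde H)$.

* $\mathsf A(\kappa,\mathcal N)$: the function $\Phi_\kappa$ alternates $4q$ times on $\gamma+\mathcal N$. In addition, the coordinate $G$ alternates $2q$ times on $\gamma+\mathcal N$, and $H<-1$ on $\gamma(\theta)+\mathcal N$ for all $\theta$ from the first to the last test point of $G$.
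* $\mathsf B(\kappa,\mathcal N)$: the function $\Phi_\kappa$ alternates $5q$ times on $\gamma+\mathcal N$.
* $\mathsf P(\kappa,M)$ ("parabolas"): there are $q$ closed intervals in $(0,1)$ on each of which $|\tilde H-\kappa\tilde G^2|<1$, with $\tilde G<-M$ at one endpoint and $\tilde G>M$ at the other.
* $\mathsf V(M)$ ("vertical segments"): there are $2q$ closed intervals in $(0,1)$ on each of which $|\tilde G|\le1$, with $\tilde H<1$ at one endpoint and $\tilde H>M$ at the other.

Properties $\mathsf A$, $\mathsf B$ and $\mathsf P$ persist under uniformly small perturbations of the curve. Also,
$$\mathsf P(\kappa,M')\ \text{ and }\ \kappa\ge M+1\quad\Longrightarrow\quad \mathsf V(M).\tag{3}$$
To see this, choose in each of the $q$ intervals a subinterval on which $|\tilde G|\le1$ and at whose endpoints $\tilde G$ takes the values $-1$ and $1$. Split it at a zero of $\tilde G$. At that zero $\tilde H<1$, and at the endpoints $\tilde H>\kappa-1\ge M$.

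**Lemma 7.** *Let $\kappa,M,\mathcal N$ be given.*

*(a) There is a polynomial curve $\tilde\gamma$, with both coordinates of degree $2q$, that satisfies $\mathsf P(\kappa,M)$ and has a translate $\gamma$ satisfying $\mathsf A(\kappa,\mathcal N)$.*

*(b) There is a curve satisfying $\mathsf B(1,\mathcal N)$ of the form $\bigl(U(\theta)+a\log(1+t\theta),\,V(\theta)\bigr)$, where $t>0$ and $U,V$ are polynomials with $\deg U\le 2q=\deg V$. The same holds with $\sqrt\theta$ in place of $\log(1+t\theta)$.*

*Proof.* (a) Let $u(\theta)=T_q(4\theta-2)$, where $T_q$ is the Chebyshev polynomial. On $[\frac14,\frac34]$, the function $u$ passes monotonically between $-1$ and $1$ exactly $q$ times. For large $\lambda$ put
$$\tilde\gamma=\bigl(\lambda(u+5u^2),\ \kappa\lambda^2u^2\bigr),\qquad \gamma=\tilde\gamma-(2\lambda,\,2\kappa\lambda^2).$$
On the $q$ intervals where $|u|\le 2M/\lambda$ we have $\tilde H-\kappa\tilde G^2=O(1/\lambda)$. At their endpoints, $\tilde G=\pm2M+O(1/\lambda)$. This gives $\mathsf P(\kappa,M)$.

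Put $\phi(u)=5u^2+u-2$. Then $\gamma=(\lambda\phi(u),\kappa\lambda^2(u^2-2))$ and
$$\Phi_\kappa(\gamma)=\kappa\lambda^2\bigl(\phi(u)^2+u^2-2\bigr).$$
At $u=-1,0,1$ the values of $\phi$ are $2,-2,4$. So $\Phi_\kappa(\gamma)$ is positive at these three points and negative at the two zeros of $\phi$ between them. Each pass therefore gives two sign changes of $G$ and four of $\Phi_\kappa$, and $H\le-\kappa\lambda^2$ throughout. Adding $\nu\in\mathcal N$ changes $G,H$ by $O(1)$ and $\Phi_\kappa$ by $O(\lambda)$. This gives $\mathsf A(\kappa,\mathcal N)$.

(b) With the data of Lemma 6, take $(\lambda(U+\varepsilon\psi),-\lambda^2V)$ for large $\lambda$. After adding $\nu\in\mathcal N$, the value of $\Phi_1$ at each point given by that lemma is $\lambda^2E+O(\lambda)$. Substitute $z=z_0(1+t\theta)$ if $\psi=\log z$, or $z=z_1\theta$ if $\psi=\sqrt z$. Choose the constants so that all these points correspond to values $\theta\in(0,1)$. ∎

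Call a rectangle $I\times\tilde I\subset(0,1)^2$ *$\mathcal N$-stable* for $(\gamma,\tilde\gamma)$ if it is a sign box for
$$(\theta,\tilde\theta)\mapsto\gamma(\theta)+\tilde\gamma(\tilde\theta)+\nu$$
for every $\nu\in\mathcal N$, with a matrix $A$ jointly continuous in $(\theta,\tilde\theta,\nu)$ and with signs independent of $\nu$. The sign conditions then remain valid when $\nu$ is any continuous $\mathcal N$-valued function of these and other variables.

**Lemma 8.** *Suppose that $\gamma([0,1])+\mathcal N\subset[-M,M]^2$.*

*(i) If $\Phi_\kappa$ alternates $p$ times on $\gamma+\mathcal N$ and $\tilde\gamma$ satisfies $\mathsf P(\kappa,M)$, then there are $pq$ $\mathcal N$-stable rectangles.*

*(ii) If $\gamma$ satisfies $\mathsf A(\kappa,\mathcal N)$ and $\tilde\gamma$ satisfies $\mathsf V(M)$, then there are $4q^2$ $\mathcal N$-stable rectangles.*

*Proof.* Write $\gamma(\theta)+\nu=(G,H)$, and put $g=G+\tilde G$ and $h=H+\tilde H$.

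(i) Let $I$ join consecutive test points of $\Phi_\kappa$, and let $\tilde I$ be an interval from $\mathsf P$. Then $g$ has opposite signs at the two ends of $\tilde I$. The function
$$h+\kappa(G-\tilde G)\,g=\Phi_\kappa(G,H)+(\tilde H-\kappa\tilde G^2)$$
has opposite signs at the two ends of $I$.

(ii) Let $I$ join consecutive test points of $G$, and let $\tilde I$ be an interval from $\mathsf V$. Since $|\tilde G|\le1$, the function $g$ has opposite signs at the two ends of $I$. Since $-M\le H<-1$, the function $h$ has opposite signs at the two ends of $\tilde I$. ∎

## 4. Realizing the curves by logarithms

In a Gale dual system the two curves attached to a block must be sums of logarithms with the *same* coefficient vectors. Only the arguments of the logarithms may differ.

**Lemma 9.** *Let $U,V$ be polynomials vanishing at $0$, with $\deg U\le m=\deg V$, and let $0<\eta<1$. The curve $(U,V)$ is a uniform limit on $[0,1]$ of curves*
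$$\sum_{i=1}^m v_i\log(1+t_i\theta),\qquad v_i\in\mathbb R^2,\quad |t_i|<\eta,$$
*whose coefficient vectors have the following property.*

$(*)$ *There are arbitrarily small $\tilde t\in\mathbb R^m$ for which the second coordinate of $\sum v_i\log(1+\tilde t_i\theta)$, plus a suitable constant, takes strictly alternating signs at $m+1$ points of $(0,1)$.*

*Proof.* For $a,u\in\mathbb R^m$ and $1\le j\le m$, put $\mu_j(a,u)=\frac{(-1)^{j-1}}{j}\sum_ia_iu_i^j$. For bounded $u$ and $\delta\to0$,
$$\sum_i a_i\log(1+\delta u_i\theta)=\sum_{j=1}^m\delta^j\mu_j(a,u)\theta^j+O(\|a\|\delta^{m+1}).\tag{4}$$

Let $u^0=(1,\dots,m)$. By Vandermonde's determinant, the linear map $a\mapsto\mu(a,u)$ is invertible for $u$ near $u^0$. Define $a^0$ by $\mu(a^0,u^0)=(0,\dots,0,1)$. No $a^0_i$ vanishes, since otherwise the first $m-1$ equations would force $a^0=0$. Hence the Jacobian matrix $\bigl((-1)^{j-1}a_i^0u_i^{j-1}\bigr)$ of $u\mapsto\mu(a^0,u)$ is invertible at $u^0$.

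Let $R=\sum_{j=1}^mR_j\theta^j$ be monic of degree $m$. By the inverse function theorem, the equations $\mu_j(a^0,u)=\delta^{m-j}R_j$ have a solution $u=u^R(\delta)$ that tends to $u^0$ as $\delta\to0$. By (4),
$$\delta^{-m}\sum_i a_i^0\log\bigl(1+\delta u_i^R(\delta)\theta\bigr)=R(\theta)+O(\delta).\tag{5}$$

Apply this to $R=V/V_m$, where $V_m$ is the leading coefficient of $V$. Put $t=\delta u^R(\delta)$ and $v_i=(a_i,\,V_m\delta^{-m}a_i^0)$, where $a$ solves $\mu_j(a,u^R(\delta))=\delta^{-j}U_j$ and the $U_j$ are the coefficients of $U$. Then $\|a\|=O(\delta^{-m})$. By (4) and (5), the resulting curve is $(U,V)+O(\delta)$.

Now fix $\delta$, and with it the $v_i$. Take a monic polynomial $S$ of degree $m$ with $m$ simple roots in $(0,1)$. Applying (5) to $R=S-S(0)$, with a new and arbitrarily small parameter $\tilde\delta$, proves $(*)$. ∎

**Proposition 10.** *Let $m=2q$, $\mathcal B\subset[s]$ and $0<\eta<1$. There are curves, for $b\in[s]$,*
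$$\gamma_b(\theta)=c_b+\sum_{i=0}^m v_{b,i}\log(1+t_{b,i}\theta),\qquad 
\tilde\gamma_b(\theta)=\tilde c_b+\sum_{i=1}^m v_{b,i}\log(1+\tilde t_{b,i}\theta),$$
*with $t_{b,0}\ge0$ and $|t_{b,i}|,|\tilde t_{b,i}|<\eta$ for $i\ge1$, such that the following holds. Put*
$$\mathcal N_b=\Bigl\{\nu\in\mathbb R^2:\ |\nu_l|\le 1+\sum_{a<b}\sum_{i=1}^m|(v_{a,i})_l|\ \text{ for }l=1,2\Bigr\}.$$
*For all $b<b'$, the pair $(\gamma_b,\tilde\gamma_{b'})$ has $m^2w_{\mathcal B}(b,b')$ $\mathcal N_b$-stable rectangles. For $b\notin\mathcal B$, the coordinate $G$ alternates $m$ times on $\gamma_b+\mathcal N_b$.*

*Proof.* We treat the periods from left to right. Note that $\mathcal N_b$ depends only on indices smaller than $b$. At the start of a period, choose $M\ge1$ such that $\gamma_a([0,1])+\mathcal N_a\subset[-M,M]^2$ for all $a$ in earlier periods.

*Step 1: provisional curves on the run in $\mathcal B$.* For each $b$ in this run, in increasing order, take the logarithmic curve with property $\mathsf B(1,\mathcal N_b)$ from Lemma 7(b). Its logarithm is the term $i=0$. Approximate its nonconstant polynomial part by Lemma 9, closely enough to keep the property. This defines $\gamma_b$.

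By $(*)$, we can choose the $\tilde t_{b,i}$ and $\tilde c_b$ so that $\tilde H_b$ alternates strictly at $m+1$ points. We take the first coordinate of $\tilde c_b$ to be zero, and the $\tilde t_{b,i}$ so small that $|\tilde t_{b,i}|<\eta$ and $|\tilde G_b|\le1$ on $[0,1]$.

*Step 2: rescaling.* Choose $\kappa\ge M+1$ so large that $\kappa|\tilde H_b|>M$ at all the points just chosen. Multiply the second coordinates of all curves from Step 1 by $\kappa$. Each of these $\tilde\gamma_b$ now satisfies $\mathsf V(M)$.

The rescaling leaves the width of $\mathcal N_b$ unchanged and multiplies its height by at most $\kappa$. Since $\Phi_\kappa(G,\kappa H)=\kappa\Phi_1(G,H)$, each rescaled $\gamma_b$ satisfies $\mathsf B(\kappa,\mathcal N_b)$ for the new $\mathcal N_b$. These curves are not changed again.

*Step 3: the run outside $\mathcal B$.* For each $b$ in this run, in increasing order, choose $M_b\ge1$ with $\gamma_a([0,1])+\mathcal N_a\subset[-M_b,M_b]^2$ for all $a<b$. Lemmas 7(a) and 9 give a curve $\tilde\gamma_b$ with $\mathsf P(\kappa,M_b)$ and a translate $\gamma_b$ with $\mathsf A(\kappa,\mathcal N_b)$. Here $v_{b,0}=0$, $t_{b,0}=0$ and $\tilde t_{b,i}=t_{b,i}$. By (3), $\tilde\gamma_b$ also satisfies $\mathsf V(M)$.

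Now let $b<b'$ with $w_{\mathcal B}(b,b')\ne0$. If $b,b'$ lie in the same period, then $b'\notin\mathcal B$. Lemma 8(i) then gives $5q^2$ rectangles if $b\in\mathcal B$, and $4q^2$ otherwise. If they lie in different periods, then $b\notin\mathcal B$, and Lemma 8(ii) gives $4q^2$ rectangles. The last assertion is part of property $\mathsf A$. ∎

## 5. Proof of Theorem 3

We first show that a single Gale dual system can contain $\binom sk$ systems with separated variables.

**Lemma 11.** *Let $s\ge k$. For $r\in[k]$, $b\in[s]$ and $i\in[n]$, let $\mathbf v_{b,i},\mathbf c_{r,b}\in\mathbb R^k$ and $t_{r,b,i}>-1$. For $\mathbf b=(b_1<\dots<b_k)$ and $\theta\in(0,1)^k$ put*
$$F_{\mathbf b}(\theta)=\sum_{r=1}^k\Bigl(\mathbf c_{r,b_r}+\sum_{i=1}^n\mathbf v_{b_r,i}\log(1+t_{r,b_r,i}\,\theta_r)\Bigr).\tag{6}$$
*If each $F_{\mathbf b}$ has $Z_{\mathbf b}$ sign boxes, then $\Xi_{d,k}\ge\sum_{\mathbf b}Z_{\mathbf b}$ whenever $d+k\ge s(n+k+2)$.*

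*Proof.* Let $K$ be large. For an integer $p$ and $\tau\in\mathbb R^k_{>0}$ put
$$\ell_{p,\tau}(y)=1+\sum_{j=1}^kK^{pj}\tau_1\cdots\tau_j\,y_j,\qquad L_{p,\tau}=\log\ell_{p,\tau}-\log\ell_{p,(1,\dots,1)}.$$
Given $\mathbf b$, introduce coordinates $\theta\in(0,1)^k$ on $\mathbb R_{>0}^k$ by
$$y_j=\prod_{r\le j}K^{-2b_r}\frac{\theta_r}{1-\theta_r}.$$

Number the terms of $\ell_{p,\tau}$ from $0$ to $k$. The ratio of term $r$ to term $r-1$ is $K^{p-2b_r}\tau_r\theta_r/(1-\theta_r)$. The exponents $p-2b_r$ decrease strictly in $r$. So one term dominates as $K\to\infty$, or two consecutive terms do if $p=2b_r$ for some $r$. After division by its highest power of $K$, the function $\ell_{p,\tau}$ is a polynomial in $1/K$ with coefficients smooth in $\theta$ and positive constant term. Therefore
$$L_{p,\tau}\ \longrightarrow\ \sum_{r:\,2b_r<p}\log\tau_r+\sum_{r:\,2b_r=p}\log\bigl(1+(\tau_r-1)\theta_r\bigr)\tag{7}$$
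in the $C^1$ sense on compact subsets of $(0,1)^k$.

Let $\mathbf e_1,\dots,\mathbf e_k$ be the standard basis. For vectors $\mathbf g_{r,b}\in\mathbb R^k$ to be chosen, define $\tau(b,i)_r=1+t_{r,b,i}$ and $\sigma(b,l)_r=\exp((\mathbf g_{r,b})_l)$. Put
$$F=\sum_{b=1}^s\Bigl(\sum_{i=1}^n\mathbf v_{b,i}\,L_{2b,\tau(b,i)}+\sum_{l=1}^k\mathbf e_l\,L_{2b+1,\sigma(b,l)}\Bigr).$$
This map involves the logarithms of $s(n+k+2)$ affine functions. By (7), its limit in the coordinates attached to $\mathbf b$ is (6) with each $\mathbf c_{r,b_r}$ replaced by
$$\sum_{b>b_r}\sum_i\mathbf v_{b,i}\log(1+t_{r,b,i})+\sum_{b\ge b_r}\mathbf g_{r,b}.$$
Choose $\mathbf g_{r,s},\mathbf g_{r,s-1},\dots$ successively so that this expression equals $\mathbf c_{r,b_r}$ for every value of $b_r$. The limit is then $F_{\mathbf b}$ for every $\mathbf b$.

By Lemma 5 there is a single $c$ such that each system $F_{\mathbf b}=c$ has at least $Z_{\mathbf b}$ nondegenerate solutions. For large $K$ these persist as nondegenerate solutions of $F=c$. Solutions belonging to different $\mathbf b$ are distinct, because $y_r/y_{r-1}$ has order $K^{-2b_r}$, where $y_0=1$. Lemma 4 and monotonicity finish the proof. ∎

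*Proof of Theorem 3.* Put $J=\lceil k/2\rceil$. If $k$ is odd, put $\mathcal B_J=\emptyset$. For $j=1,\dots,J$ in turn, apply Proposition 10 to $\mathcal B_j$, and mark the resulting data with a superscript $j$. Use a parameter $\eta_j\le\frac12$ so small that
$$2\eta_j\sum_{b=1}^s\sum_{i=1}^m\|v^{j'}_{b,i}\|_\infty\le1\qquad\text{for all }j'<j.\tag{8}$$

We apply Lemma 11 with $n=m+J$. View $\mathbb R^{2J}$ as a product of $J$ planes, and define the data as follows.

* For $1\le i\le m$, put $\mathbf v_{b,i}=(v^1_{b,i},\dots,v^J_{b,i})$, $\ t_{2j-1,b,i}=t^j_{b,i}$ and $t_{2j,b,i}=\tilde t^j_{b,i}$.
* Let $\mathbf v_{b,m+j}$ equal $v^j_{b,0}$ in the $j$-th plane and zero elsewhere. Put $t_{2j-1,b,m+j}=t^j_{b,0}$, and $t_{r,b,m+j}=0$ for $r\ne2j-1$.
* Let $\mathbf c_{2j-1,b}$ and $\mathbf c_{2j,b}$ equal $c_b^j$ and $\tilde c_b^j$, respectively, in the $j$-th plane and zero elsewhere.

If $k$ is odd, discard the last coordinate and the index $r=k+1$.

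Fix $\mathbf b$ and $j\le\lfloor k/2\rfloor$. The component of $F_{\mathbf b}$ in the $j$-th plane is
$$\gamma^j_{b_{2j-1}}(\theta_{2j-1})+\tilde\gamma^j_{b_{2j}}(\theta_{2j})+\nu(\theta),$$
where
$$\nu(\theta)=\sum_{r\ne2j-1,\,2j}\ \sum_{i=1}^m v^j_{b_r,i}\log(1+t_{r,b_r,i}\theta_r).$$
We estimate $\nu$ using $|\log(1+x)|\le2|x|$ for $|x|\le\frac12$. The terms with $r<2j-1$ have distinct indices $b_r<b_{2j-1}$, and their logarithms have absolute value at most $1$. The terms with $r>2j$ contribute at most $1$ in total to each coordinate, by (8). Hence $\nu(\theta)\in\mathcal N^j_{b_{2j-1}}$ for all $\theta$.

Proposition 10 therefore provides $m^2w_{\mathcal B_j}(b_{2j-1},b_{2j})$ rectangles in the variables $(\theta_{2j-1},\theta_{2j})$. On each of them the sign conditions for the $j$-th plane hold for all values of the other variables. If $k$ is odd, the same estimate and the last assertion of Proposition 10 provide $m$ such intervals for the variable $\theta_k$ and the last coordinate.

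Products of these rectangles and intervals are sign boxes for $F_{\mathbf b}$, with block diagonal matrices $A$. So we may take
$$Z_{\mathbf b}=m^k\prod_{j=1}^{\lfloor k/2\rfloor}w_{\mathcal B_j}(b_{2j-1},b_{2j}).$$
Since $n+k+2\le m+2k+2$, Lemma 11 gives the theorem. ∎

## 6. Counting: proof of Theorem 1

Let $\rho_k=\liminf_{d\to\infty}\Xi_{d,k}/\binom{d+k}{k}$. In Theorem 3, fix $s$ and the sets $\mathcal B_j$, and take the largest admissible $m$, so that $m\sim d/s$. This gives
$$\rho_k\ \ge\ \frac{k!}{s^k}\sum_{\mathbf b}\prod_jw_{\mathcal B_j}(b_{2j-1},b_{2j}).\tag{9}$$

### One pair

Take $\mathcal B_1=\{1,\dots,\lfloor\beta s\rfloor\}$ and all other $\mathcal B_j$ empty. Letting $s\to\infty$ in (9) gives
$$\rho_k\ge(1-\beta)^k+\tfrac54k\beta(1-\beta)^{k-1}.\tag{10}$$
For $\beta=1/(5k-4)$ the right side equals $\frac54\bigl(1+\frac1{5(k-1)}\bigr)^{1-k}$. This proves the first half of Theorem 2.

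### All pairs

We claim that
$$\rho_k\ge\exp\bigl(0.0047\lfloor k/2\rfloor\bigr).\tag{11}$$

Take $s=6kn$. Let $\mathcal B_j$ be the intersection of $[s]$ with a translate of $\{1,\dots,n\}+24n\mathbb Z$. Choose the translates independently and uniformly modulo $24n$.

Fix $\mathbf b$ and put $\Delta_j=b_{2j}-b_{2j-1}$. With probability $23/24$ we have $b_{2j-1}\notin\mathcal B_j$, and the $j$-th weight is $1$. Otherwise the first integer after $b_{2j-1}$ outside the periodic set is $b_{2j-1}+i$, with $i$ uniform in $[n]$. The weight is then $5/4$ if $i\le\Delta_j<i+23n$, and $0$ if not.

Let $p_j$ be the proportion of $i\in[n]$ that satisfy this condition. The expected $j$-th weight is
$$W_j=\frac{23}{24}+\frac{5}{96}\,p_j=(1-p_j)\frac{23}{24}+p_j\frac{97}{96}.$$
By independence, the expected product of the weights is $\prod_jW_j$.

Now let $\mathbf b$ be a uniformly random $k$-subset of $[s]$. For $0\le i\le s$ we have $\Pr(\Delta_j>i)=\binom{s-i}{k}/\binom sk$. This is also the probability that a random $k$-subset avoids $i$ given elements. Hence, for all $i\ge0$,
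$$1-\frac{i}{6n}\ \le\ \Pr(\Delta_j>i)\ \le\ e^{-i/(6n)}.$$
It follows that
$$\mathbb E\,p_j\ \ge\ \frac1n\sum_{i=1}^n\Pr(\Delta_j>i-1)-\Pr(\Delta_j>23n)\ \ge\ 1-\frac1{12}-e^{-23/6}\ >\ 0.894 .$$
We have $\log\frac{97}{96}>0.01036$ and $\log\frac{24}{23}<0.04256$. By concavity of the logarithm,
$$\mathbb E\log W_j\ \ge\ 0.894\cdot0.01036-0.106\cdot0.04256\ >\ 0.0047 .$$
Jensen's inequality gives $\mathbb E\prod_jW_j\ge\exp(0.0047\lfloor k/2\rfloor)$. So for some choice of translates, the sum in (9) is at least $\binom sk\exp(0.0047\lfloor k/2\rfloor)$. Letting $n\to\infty$ proves (11).

### Uniformity in $k$

By (10) for $2\le k\le6$ and by (11) for $k\ge7$,
$$\rho_k>e^{k/500}\qquad\text{for all }k\ge2.\tag{12}$$

By (11) and Stirling's formula, there is $k_0\ge2$ such that $\rho_l\,l^l/l!>e^{1.0022\,l}$ for all $l\ge k_0$. For fixed $l$ we have $\binom{nl}{l}\sim n^ll^l/l!$ as $n\to\infty$. So there is $n_0\ge5000$ such that
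$$\Xi_{(n-1)l,\,l}\ge(e^{1.0022}\,n)^l\qquad\text{for }k_0\le l<2k_0\text{ and }n\ge n_0 .$$

Let $k\ge k_0$ and $d\ge n_0k$, and put $n=\lfloor(d+k)/k\rfloor$. Write $k$ as a sum of integers in $[k_0,2k_0)$. By (1) and monotonicity, $\Xi_{d,k}\ge(e^{1.0022}n)^k$. On the other hand, $\binom{d+k}{k}\le(e(n+1))^k$. Therefore
$$\Xi_{d,k}\Big/\binom{d+k}{k}\ \ge\ \exp\bigl(k(0.0022-1/n)\bigr)\ \ge\ e^{k/500}.$$
The finitely many values $2\le k<k_0$ are covered by (12), once $C\ge n_0$ is large enough. The statement about $\xi$ follows from Stirling's formula. ∎

## 7. A fixed number of variables

It remains to prove the second half of Theorem 2. Here we construct the system directly.

**Proposition 12.** *Let $s\ge d\ge2$, and let $m=2q$ and $m_0=2q_0$ be positive even integers. If $d+k\ge s(m+2)+m_0+1$, then*
$$\Xi_{d,k}\ \ge\ \binom sd m^d+\frac54\,m_0\binom{s}{d-1}m^{d-1}.$$

To deduce Theorem 2, take $m_0\sim\beta k$ and $m\sim(1-\beta)k/s$. Let $k\to\infty$ and then $s\to\infty$. The ratio of this bound to $\binom{d+k}{d}$ tends to the right side of (10) with $d$ in place of $k$. Now take $\beta=1/(5d-4)$.

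*Proof of Proposition 12.*

**The curves.** Put $\mathcal N=[-1,1]^2$. Let $\gamma_0$ be the curve with $\sqrt\theta$ from Lemma 7(b), for the parameter $q_0$. Thus $\Phi_1$ alternates $5q_0$ times on $\gamma_0+\mathcal N$.

For $b=1,\dots,s$ in turn, choose $M_b\ge1$ with $\gamma_a([0,1])+\mathcal N\subset[-M_b,M_b]^2$ for all $a<b$. We construct polynomial curves $\gamma_b,\tilde\gamma_b$ of degree at most $m+2$ that are translates of each other, have properties $\mathsf A(1,\mathcal N)$ and $\mathsf P(1,M_b)$ respectively, and satisfy
$$\tilde\gamma_b(0)=-\gamma_{b-1}(0),\qquad\tilde\gamma_b(1)=-\gamma_b(0).\tag{13}$$

Start from the two curves of Lemma 7(a), and keep their difference fixed. Then (13) merely prescribes the values $\tilde\gamma_b(0)$ and $\tilde\gamma_b(1)$. Substitute $\frac12+(\theta-\frac12)/\delta$ for $\theta$. To obtain the prescribed values, add to both curves $(\theta-\frac12)^{m+1}$ times a suitable affine function with values in $\mathbb R^2$. The coefficients of that function are $O(\delta^{-m})$, so the correction is $O(\delta)$ on $|\theta-\frac12|\le\delta/2$. Hence $\mathsf A$ and $\mathsf P$ persist for small $\delta$.

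Put $R_b=\gamma_b-\gamma_b(0)$. For $b\ge1$ we also have $R_b=\tilde\gamma_b-\tilde\gamma_b(0)$, so (13) gives $R_b(1)=\gamma_{b-1}(0)-\gamma_b(0)$. Telescoping yields, for $0\le b<b'\le s$,
$$R_b(\theta)+\sum_{b<a<b'}R_a(1)+R_{b'}(\tilde\theta)=\gamma_b(\theta)+\tilde\gamma_{b'}(\tilde\theta).\tag{14}$$

**The monomials.** For $0\le b\le s$ put
$$Y_b=\prod_{r=1}^dx_r^{K_r^{\,b}},$$
where $K_1=1/K_2$, and $K_2,\dots,K_d$ are large numbers to be chosen in this order. Our equations will use only the following $s(m+2)+m_0+2$ monomials:
$$1,\qquad Y_0^{1/2},\qquad Y_0^i\ \ (1\le i\le m_0),\qquad Y_b^i\ \ (b\in[s],\ 1\le i\le m+2).$$
Given $0\le b_1<\dots<b_d\le s$, use the coordinates $\theta_r=x_r^{K_r^{\,b_r}}$. Then
$$Y_b=\prod_{r=1}^d\theta_r^{\,K_r^{\,b-b_r}}.\tag{15}$$

Each $\theta_r$ will range over a compact subset of $(0,1)$ that is fixed before $K_r$ is chosen. So all factors in (15) lie in $(0,1)$. For $r\ge2$, as $K_r\to\infty$, the $r$-th factor tends uniformly to $1$ if $b<b_r$ and to $0$ if $b>b_r$. For $r=1$, as $K_2\to\infty$, these two limits are interchanged.

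Since $\log x_r=K_r^{-b_r}\log\theta_r$, different tuples $\mathbf b$ give disjoint regions of $x$-space once $K_2,\dots,K_d$ are large. We include this among the requirements on the $K_r$.

**The first two equations.** Put $(f_1,f_2)=\sum_{b=0}^sR_b(Y_b)$. By Lemma 8(i), the pair $(\gamma_{b_1},\tilde\gamma_{b_2})$ has $m^2$ $\mathcal N$-stable rectangles if $b_1\ge1$, and $\frac54m_0m$ if $b_1=0$. Fix ranges for $\theta_1,\theta_2$ that contain all these rectangles.

Choose $\varepsilon\in(0,\frac12)$ such that changing each $Y_b$ by at most $2\varepsilon$ within $[0,1]$ changes $f_1$ and $f_2$ by at most $1$. Choose $K_2$ so large that, for $b=0,\dots,s$, the product of the first two factors in (15) is within $\varepsilon$ of entry $b$ of
$$(0,\dots,0,\theta_1,1,\dots,1,\theta_2,0,\dots,0),$$
where $\theta_1,\theta_2$ occupy positions $b_1,b_2$. For each $r\ge3$ we will require that
$$\text{the }r\text{-th factor in (15) is at least }(1-\varepsilon)^{1/d}\text{ whenever }b<b_r.\tag{16}$$
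Then each $Y_b$ is within $2\varepsilon$ of the displayed entry. By (14) and $R_b(0)=0$,
$$(f_1,f_2)\in\gamma_{b_1}(\theta_1)+\tilde\gamma_{b_2}(\theta_2)+\mathcal N.$$

**The remaining equations.** Let $r\ge3$, and suppose that $K_1,\dots,K_{r-1}$ and the ranges of $\theta_1,\dots,\theta_{r-1}$ are fixed. Let $\delta\in(0,1)$ be a lower bound for the product of the first $r-1$ factors in (15), valid for all $b$ and $\mathbf b$. By (16),
$$\delta\theta_r/2\le Y_{b_r}\le\theta_r .$$

Put $\zeta_i=(\delta/4)^{i+1}$ for $0\le i\le m$, and let $\theta_r$ range over $[\zeta_m,\zeta_0]$. The intervals $[\delta\zeta_i/2,\zeta_i]$ are disjoint. So there is a polynomial $S$ of degree $m+1$ with $S(0)=0$ and $(-1)^iS\ge1$ on the $i$-th interval. Put
$$f_r=\sum_{b=1}^s\Lambda^bS(Y_b),\qquad\Lambda=2+s\max_{[0,1]}|S|.$$
The terms with $b<b_r$ have total absolute value at most $\Lambda^{b_r}-2$. For $b>b_r$ we have $Y_b\le\zeta_0^{K_r}$. Choose $K_r$ so large that (16) holds and the terms with $b>b_r$ have total absolute value at most $1$. Then $f_r$ has sign $(-1)^i$ whenever $\theta_r=\zeta_i$.

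**Conclusion.** The product of a stable rectangle with one interval $[\zeta_{i+1},\zeta_i]$ for each $r\ge3$ is a sign box for $(f_1,\dots,f_d)$. Each of the $\binom sd$ tuples with $b_1\ge1$ contributes $m^d$ boxes. Each of the $\binom s{d-1}$ tuples with $b_1=0$ contributes $\frac54m_0m^{d-1}$ boxes. Lemma 5 and the remark on real exponents in Section 2 complete the proof. ∎
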